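# Partial linear spaces with transversal planes: polar spaces and one exceptional family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuypers characterized the geometry of hyperbolic lines of a polar space by two structural axioms: certain triples of points generate transversal planes, and the perp of a point meets such a plane in a prescribed way. We remove the second axiom. An irreducible space that satisfies the first axiom and has at least four points per line either comes from a non-degenerate polar space, or is the geometry of non-isotropic points and tangent lines of a Hermitian space over $\mathbb F_4$. We assume no finiteness, no bound on the rank and no group action.

## 1. Introduction

Let $\Pi$ be a partial linear space with point set $P$ and at least one line. As in [4], write $x\sim y$ if $x,y$ are distinct and collinear. Otherwise write $x\perp y$ and call $x,y$ *perpendicular*. The set of points perpendicular to every point of $X$ is $X^\perp$. The space is *connected* if $(P,\sim)$ is connected, and *co-connected* if $(P,\perp)$ is. A subspace is *transversal* if each of its points is perpendicular to exactly one point on each of its lines. Consider the following conditions.

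* **(a)** Every line has at least four points.
* **(b)** If $x^\perp\subseteq y^\perp$, then $x=y$.
* **(c)** Distinct points $x,y,z$ with $x\sim y\sim z\perp x$ generate a transversal subspace, here called a *plane*.
* **(d)** For every point $x$ and plane $\pi$, the set $x^\perp\cap\pi$ is empty, a point, a line, a transversal (a class of $\perp$ in $\pi$), or $\pi$.
* **(e)** $\ell^{\perp\perp}=\ell$ for every line $\ell$.

**Previous results.** Cuypers [4, Theorem 1.1] proved that if $\Pi$ is connected and co-connected and satisfies (a)–(d), then $(P,\perp)$ is the collinearity graph of a non-degenerate polar space. (We state (d) as in [4, 3.1].) If (e) also holds, the lines of $\Pi$ are the hyperbolic lines of that polar space. This extends the symplectic characterizations of Hall [9] and Cuypers [6], and it is the strongest result of its kind that I know. Related classifications either assume a group action [1, 7, 13], or assume that any two intersecting lines lie in an affine or dual affine plane [5, 8].

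**New results.** A point *splits* a set $X$ if it is collinear with some point of $X$ and perpendicular to some point of $X$. A *module* is a set split by no point outside it. Call $\Pi$ *irreducible* if $P$ is its only module with more than one point. In graph-theoretic terms, the collinearity graph is prime.

For a non-degenerate Hermitian space $V$ over $\mathbb F_4$, let $N(V)$ be the space whose points are the non-isotropic points of $V$ and whose lines are the sets of four non-isotropic points on a tangent line. Write $N_n$ if $\dim V=n$.

**Theorem 1.** *Let $\Pi$ be irreducible and satisfy (a) and (c). Then one of the following holds.*

1. *$(P,\perp)$ is the collinearity graph of a non-degenerate polar space of rank at least $2$ with at least three points per line. Each line of $\Pi$ is contained in a hyperbolic line.*
2. *$\Pi\cong N(V)$, where $\dim V\ge5$ is finite or infinite.*

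*In particular, the first case holds if some line has at least five points.*

**Proposition 2.** *A connected space satisfying (a) and (c) is irreducible if it is co-connected and satisfies (b) and (d). It is also irreducible if it has more than one line and satisfies (e).*

The spaces in case 2 violate (d), so Theorem 1 contains the theorem of Cuypers. It also gives the following.

**Corollary 3.** *A connected space with more than one line that satisfies (a), (c) and (e) is the geometry of hyperbolic lines of a non-degenerate polar space, or is $N(V)$ with $\dim V\geq 5$.*

This also strengthens [4, Theorem 1.2], which forbids O'Nan configurations in linear planes. Cuypers observed that $N(V)$ prevents one from dropping that hypothesis. Corollary 3 shows that it is the only obstruction. Section 9 shows that irreducibility in Theorem 1 cannot be replaced by (b), connectedness and co-connectedness.

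The proof replaces transvections by isomorphisms between neighbourhoods, which (c) provides. Their composites imitate the Hua maps of a Moufang set, and we show that they act on the singular lines through a point with order at most two.

## 2. Transports

From now on, $\Pi$ satisfies (a) and (c). So does every subspace. A *clique* is a set of pairwise perpendicular points. We start with three elementary facts (compare [4, 3.2–3.5]).

**(2.1)** A point is perpendicular to none, one or all of the points of a line. Hence $a^\perp$ and the *residue* $\Gamma_a=a^\perp\setminus\{a\}$ are subspaces. We constantly use this form: if $u,t,t'$ are distinct points of a line and $z\perp u$, then $z\perp t$ if and only if $z\perp t'$.

**(2.2)** In a plane, $\perp$ is an equivalence relation, and each line meets each transversal once. Two lines through $u$ that contain perpendicular points other than $u$ generate a plane. We call such lines *perspective*. The bijection between them given by $\perp$ is a *perspectivity*.

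**(2.3)** In a connected subspace with more than one point, any two points are collinear with a common point. Indeed, if $v\sim x\sim y\sim z$, then some point of $xy$ is collinear with both $v$ and $z$.

Let $u,a,a'$ be distinct points of a line. The *transport* $[u:a\to a']$, with *centre* $u$, is the following map $b\mapsto b'$ from $a^\perp$ to $a'^\perp$. If $b\perp u$, then $b'=b$. Otherwise $b'$ is the point of $ub$ perpendicular to $a'$.

**Lemma 4.**

1. *A transport is an isomorphism of graphs.*
2. *If $b\in a^\perp$ and $b\sim u$, then $[u:a\to a']$ and $[u:b\to b']$ agree on $\{a,b\}^\perp$.*
3. *For three pairwise perspective lines through $u$, the composite of the three perspectivities is the identity or fixes only $u$.*

*Proof.* The inverse of $[u:a\to a']$ is $[u:a'\to a]$, so for (1) it suffices to show that $b\perp c$ implies $b'\perp c'$. By (2.1) we may assume that $a,b,c$ are distinct and collinear with $u$.

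Suppose $b'\sim c'$. In the plane $\pi=\langle b,u,c\rangle$, let $t$ be the point of $b'c'$ perpendicular to $b$ and $c$. Then $t\perp a'$ and $t\sim u$, so $t\sim a$. Also $t\ne a'$, since $b\sim a'$. Thus $at$ and $au$ are perspective, and some $t_1\in at$ is perpendicular to $u$. Both $b$ and $c$ are perpendicular to $a$ and $t$, hence to $t_1$. So $\pi\subseteq t_1^\perp$, which forces $t_1=t$. This contradicts $t\sim u$.

Parts (2) and (3) follow from (1). ∎

A *Hua map at $a$ along $\ell$* is a composite of transports, each defined by three points of $\ell$, that starts and ends at $a\in\ell$. Such a map $h$ is a graph automorphism of $a^\perp$ fixing $a$ and every point of $\ell^\perp$. Any other point $b$ stays in its transversal of the plane $\langle\ell,b\rangle$. Hence
$$b\perp h^i(b)\qquad\text{for all }b\in a^\perp,\ i\in\mathbb Z .$$

Call $h$ *elementary* if $h=[v:a'\to a]\circ[u:a\to a']$ with $a,a',u,v$ distinct. In that case each $b\in\Gamma_a\setminus\ell^\perp$ moves as $b\mapsto b'\mapsto c$ with $c\ne b$. The sides of the triangle $u,v,b'$ meet the transversal in $a,b,c$. This description is symmetric. So for each ordering of $a,b,c$, some elementary Hua map at the first point sends the second to the third.

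**Lemma 5.** *Let $h$ be a Hua map at $a$, and let $p\sim c$ in $a^\perp$. Then $p\perp h(c)$ if and only if $p\perp h^{-1}(c)$.*

*Proof.* Let $r$ be a third point of $pc$. A point of $a^\perp$ perpendicular to two of $h(p),h(c),h(r)$ is perpendicular to the third. Suppose $p\perp h(c)$. Since $p\perp h(p)$, we get $p\perp h(r)$. Since $r\perp h(r)$, we get $c\perp h(r)$. Since $c\perp h(c)$, we get $c\perp h(p)$, that is, $p\perp h^{-1}(c)$. For the converse, use $h^{-1}$. ∎

**Lemma 6.** *If $\Pi$ is connected and $a^\perp\subseteq b^\perp$, then $a^\perp=b^\perp$.*

*Proof.* Let $a\neq b$. By (2.3), some elementary Hua map at $a$ moves $b$, say to $c$. Elementary Hua maps at $a$, $c$ and $b$ move ordered pairs as follows:
$$(a,b)\mapsto(a,c)\mapsto(b,c)\mapsto(b,a).$$
By Lemma 4(2), each transport involved may be regarded as defined on the perp of the first member of the pair. It therefore preserves the inclusion of perps. ∎

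The next lemma adapts [4, 3.7–3.8] so as to avoid (d).

**Lemma 7.** *Let $h$ be an elementary Hua map at $a$ along $\ell$. Let $z\in\ell^\perp$ and $b\in\Gamma_a\setminus\ell^\perp$ be collinear, and put $c=h(b)$. Then the plane $\langle b,z,c\rangle$ contains a line $k\subseteq\ell^\perp$ with distinct points $z,z',f,f'$ such that $f\perp b$ and*
$$h'=[z':f'\to f]\circ[z:f\to f']$$
*sends $b$ to $c$.*

*In particular, for every induced path $a\sim x\sim b\sim z$ there is a point $f\sim z$ perpendicular to $a,x,b$.*

*Proof.* Use $u,v,b'$ as above. Since $h$ fixes $z$, we have $z\sim c$. The lines $bu$ and $bz$ are perspective, so some $b_1\in bz\setminus\{b,z\}$ is perpendicular to $b'$. Then $cb_1$ and $cb'$ are perspective, so some $z'\in cb_1\setminus\{c,b_1\}$ is perpendicular to $v$. As $z'\perp a$, we have $z'\in\ell^\perp$.

Suppose $z'\perp z$. Transports with centres $c$, $z$ and $b'$ then give cliques
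$$(z',v,z)\mapsto(b_1,b',c_1)\mapsto(b,b'',c)\mapsto(u,z,v),$$
where $c_1\in cz$ and $b''\in zb'$. This contradicts $u\sim v$.

So we may put $k=zz'$. Let $f$ and $f'$ be its points perpendicular to $b$ and $b_1$ respectively. Then $h'$ acts by $b\mapsto b_1\mapsto c$. ∎

## 3. Perpendicular lines

Write $X\perp Y$ if $X\subseteq Y^\perp$. Call $\Pi$ *linked* if any two perpendicular lines are split by a common point.

**Proposition 8.** *If two perpendicular lines are not split by a common point, then one of them lies in a module perpendicular to the other.*

*Proof.* Consider pairs $(M,A)$ of perpendicular, $\sim$-connected sets that contain the respective lines and are not split by a common point. Choose a maximal pair by Zorn's lemma.

*Step 1. A point that splits $M$ and is perpendicular to a point of $A$ lies in $M$. The same holds with $M$ and $A$ interchanged.*

Let $w\notin M$ be a counterexample. Then $w\perp A$, so by maximality some $v$ splits both $M\cup\{w\}$ and $A$. It does not split $M$.

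Suppose $v\perp w$. Choose $m\in M$ collinear with $w$ and apply a transport $w\to m$. Its centre is perpendicular to $A$, so the image of $v$ still splits $A$. This image is perpendicular to $m$, hence to $M$, and is collinear with $w$. So we may assume $v\perp M$ and $v\sim w$. But then a third point of $vw$ splits both $M$ and $A$, a contradiction.

Now suppose neither set is a module. Take $x\notin M$ splitting $M$ and $y\notin A$ splitting $A$. By Step 1, $x$ is collinear with all of $A$, and $y$ with all of $M$.

*Step 2. We may assume $x\perp y$.*

Suppose $x\sim y$. Choose $p\in M\cap x^\perp$ and $q\in A\cap y^\perp$. Lemma 7, applied to $p\sim y\sim x\sim q$, gives $f\sim q$ perpendicular to $p,y,x$.

Suppose $f\perp M$. Then a third point $g$ of $qf$ is perpendicular to $M$. In the plane $\langle x,q,f\rangle$, let $w$ be the point of $xg$ perpendicular to $q$. It splits $M$ because $x$ does, so $w\in M$ by Step 1. This contradicts $w\sim g$. Hence $f\notin M$ splits $M$, and we replace $x$ by $f$.

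*Step 3. The contradiction.*

By connectedness, choose $p\sim m$ in $M$ and $q\sim e$ in $A$ with
$$x\perp p,\quad x\sim m,\quad y\perp q,\quad y\sim e.$$
Lemma 7, applied to $e\sim x\sim m\sim p$, gives a point $t\sim p$ perpendicular to the plane $\pi_x=\langle m,x,e\rangle$. By Step 1, $t\in M$. Symmetrically, some $t'\in A$ is perpendicular to $\pi_y=\langle m,y,e\rangle$.

Transport $(x,y)$ with centre $e$ to $(x_1,y_1)$, and then with centre $m$ to $(x_2,y_2)$. By (a) we can arrange $x_2\sim x$. By (2.1), $p\sim x_2$ and $q\sim y_2$.

Let $d$ be the point of $xx_2\subseteq\pi_x$ perpendicular to $m$ and $e$. Then $d\sim p$, so $d\in M$ by Step 1. Consequently $x_2$, like $x$, is collinear with all of $A$. Put $y_3=[d:x\to x_2](y)$. Then
$$y_2,y_3\in\{x_2,t'\}^\perp,\qquad q\perp y_3,\qquad q\sim y_2.$$

We next find $y'\in\{x_2,t',q\}^\perp$ collinear with $y_2$, and a point $w\neq y'$ of $y'y_2$ that is perpendicular to some point of $M$.

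* Suppose $y_2\perp y_3$. Both points are collinear with $t$. Let $y'$ be a third point of $ty_3$, and take $w\perp t$ in the plane $\langle y_2,t,y_3\rangle$.
* Suppose $y_2\sim y_3$. Put $y'=y_3$. We can take $w\perp d$ once we know that $d,y_2,y_3$ lie in a plane. If $y_2\perp y$, use the plane $\langle y,d,y_2\rangle$. If $y_2\sim y$, let $e'$ be the point of $yy_2\subseteq\pi_y$ perpendicular to $m$ and $e$. Then $e'\sim q$, so $e'\in A$ by Step 1, and we use the plane $\langle d,y,e'\rangle$.

Now $w\perp t'$ and $w\sim q$, so $w\in A$ by Step 1. But $w\perp x_2$, a contradiction. ∎

**Proposition 9.** *If $\Pi$ is linked, so is every residue $\Gamma_a$.*

*Proof.* Otherwise Proposition 8 gives lines $n,n'\subseteq\Gamma_a$ and a module $M\supseteq n$ of $\Gamma_a$ with $M\perp n'$. Let $x\in P$ split both lines. Necessarily $x\sim a$. Choose $t,p\in n$ and $t',b\in n'$ with $x\perp t,t'$ and $x\sim p,b$.

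Let $g$ be an elementary Hua map at $b$ along $bx$ whose first centre is $x$. It fixes $t$. Put $c=g^{-1}(a)$ and $d=g(p)$. The point $t'$ is perpendicular to $a,p,x$ and collinear with the second centre of $g$. By (2.1), $t'\sim c,d$, so $c,d\notin M$.

Since $c\in\Gamma_a$ and $c\perp t$, the module property gives $c\perp p$. Applying $g$ gives $a\perp d$. But $d\perp p$ and $d\sim t$, so $d\in\Gamma_a\setminus M$ splits $M$, a contradiction. ∎

A linked space has at most one connected component with more than one point. This will be our main use of Proposition 9.

## 4. Singular lines

Call $\Pi$ *admissible* if it is connected, co-connected and linked, and satisfies (b). An irreducible space is admissible, by Lemma 6 and Proposition 8. We prove Theorem 1 for all admissible spaces. In Sections 4–6, $\Pi$ is admissible.

**Lemma 10.** *Let $a$ be a point of a line $\ell$.*

1. *$\Gamma_a$ is connected and has more than one point.*
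2. *$\emptyset\ne\ell^\perp\ne\Gamma_a$. In particular, $\ell$ lies in a plane.*
3. *Each point of $\Gamma_a$ is perpendicular to a point of $\ell^\perp$. Each point of $\ell^\perp$ is collinear with a point of $\ell^\perp$.*

*Proof.* (1) The residue is non-empty and linked, and has no isolated point by (b).

(2) Lemma 7 excludes geodesics of length three in $(P,\perp)$, so there is $b\in\ell^\perp$. Suppose $\ell$ lies in no plane. Then $\ell$ is a module. Take $x\in\ell\setminus\{a\}$ and a Hua map $g$ at $b$ that moves $a$. Since $g(a)\perp a$, we get $g(a)\perp\ell$. Since $g(x)\sim g(a)$ and $g(x)\perp x$, we also get $g(x)\perp\ell$. A point splitting both $\ell$ and $g(a)g(x)$ lies outside $\ell$, a contradiction.

(3) This follows from (1), (2) and Lemma 7. ∎

For distinct perpendicular points $a,b$, define the *singular line* $S(a,b)=\{a,b\}^{\perp\perp}$. It is a clique, and is determined by the graph on $a^\perp$.

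**Lemma 11.**

1. *If $c,d\in S(a,b)$ are distinct, then $S(c,d)=S(a,b)$.*
2. *Transports map singular lines in their domains onto singular lines. All singular lines have the same cardinality.*
3. *Any two points of $\{a,b\}^\perp\setminus S(a,b)$ are collinear with a common point of $\{a,b\}^\perp$.*
4. *If $h$ is a Hua map at $a$ and $b\in\Gamma_a$, then $h^2(b)\in S(a,b)$. Thus $h$ interchanges $S(a,b)$ and $S(a,h(b))$.*

*Proof.* (1) Lemma 6 in $\Gamma_a$ gives $S(a,c)=S(a,b)$ for $c\ne a$. Apply this twice.

(2) If the centre is perpendicular to the singular line, that line is fixed pointwise. Otherwise Lemma 4(2) lets us regard the transport as defined on the perp of one of its points. For the second assertion, if $b\sim b'$ in $\Gamma_a$, then a transport $b\to b'$ maps $S(a,b)$ onto $S(a,b')$. Now use Lemma 10(1) and co-connectedness.

(3) The space $\Gamma_a\cap\Gamma_b$ is linked, and its isolated points are those of $S(a,b)\setminus\{a,b\}$. Apply (2.3).

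(4) This is clear if $h(b)\in S(a,b)$. If neither $h(b)$ nor $h^2(b)$ lies in $S(a,b)$, then (3) gives $p\perp a,b$ collinear with both. This contradicts Lemma 5 with $c=h(b)$. ∎

Call $\Pi$ *thin* if singular lines have two points, and *thick* otherwise.

## 5. The thick case

In this section $\Pi$ is thick.

**Lemma 12.** *If an elementary Hua map $h$ at $a$ interchanges distinct points $b,c$, then $a\in S(b,c)$.*

*Proof.* Write $h=[a_2:a_1\to a]\circ[x:a\to a_1]$. Let $D$ be the set of points of $a^\perp$ collinear with $x$. For $y\in D$, put $y_i=[x:a\to a_i](y)$, and define three Hua maps at $y$:
$$\begin{aligned}
\alpha_y&=[y_2:y_1\to y]\circ[x:y\to y_1],\\
\beta_y&=[y_1:y_2\to y]\circ[x:y\to y_2],\\
\gamma_y&=[x:y_1\to y]\circ[y:y_2\to y_1]\circ[x:y\to y_2].
\end{aligned}$$
Thus $h=\alpha_a$. For distinct, pairwise perpendicular $y,z,w\in D$,
$$\alpha_y(z)=w\iff\beta_z(y)=w\iff\gamma_w(y)=z.\tag{$*$}$$
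Indeed, by Lemma 4 each equation says that $y_2,z_1,w$ lie on a line.

Suppose $a\notin L:=S(b,c)$. Then $L\subseteq D$. For otherwise $\beta_b$ would fix two points of $L$ and so stabilize $L$, whereas $\beta_b(a)=c$.

The map $\alpha_a$ permutes $L$ without fixed points. By $(*)$, for each $e\in L$ both $\beta_e(a)$ and $\gamma_e(a)$ lie in $L$. By Lemma 11(4), both $\beta_e$ and $\gamma_e$ interchange $S(e,a)$ and $L$.

Let $e\in L\setminus\{b\}$. Then $w=\beta_e(b)$ and $z=\gamma_e(b)$ lie in $D\cap S(e,a)$ and differ from $e$. By $(*)$, $\alpha_b(e)=w$ and $\alpha_b(z)=e$. So $\alpha_b$ stabilizes $S(e,a)$.

There are at least two choices of $e$, and the corresponding singular lines meet only in $a$. Hence $\alpha_b$ fixes $a$. This is impossible, since $\alpha_b$ is elementary and $a\sim x$. ∎

**Lemma 13.** *If $h$ is an elementary Hua map at $a$ along $\ell$, then $h(b)\in S(a,b)$ for all $b\in\Gamma_a$.*

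*Proof.* Suppose $c=h(b)\notin S(a,b)$. Choose $z\in\ell^\perp\cap b^\perp$. As $h$ fixes $a$ and $z$, we have $z\notin S(a,b)$. Lemma 11(3) gives $p\perp a,b$ collinear with $z$ and $c$. Put $r=h(p)$. Then $c\perp z,r$ and $c\sim p$, so $r\notin S(a,p)$.

Apply Lemma 7 to $p$ and $z$, obtaining $k,z',f,f'$ and $h'$ with $h'(p)=r$. Let $p_1,r_1$ be the images of $p,r$ under $[z:f\to f']$. Thus $r\in z'p_1$ and $h'(r)\in z'r_1$.

Since $c\perp r$ and $c\sim p$, the point $c$ is not perpendicular to all of $k$. So $c\sim f'$. Let $c'=[f':z\to z'](c)$. It lies on $f'c\subseteq\Gamma_a$, and satisfies $c'\perp z'$ and $c'\sim f$.

Both $c$ and $f'$ are perpendicular to $r_1$. Both $b$ and $f'$ are perpendicular to $p_1$, so both $c$ and $f'$ are perpendicular to $h(p_1)$. Hence $c'\perp r_1,h(p_1)$. Together with $c'\perp z'=h(z')$, this gives
$$c'\perp h'(r)\qquad\text{and}\qquad c'\perp h(r).$$
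By Lemma 11(4), $S(a,h(r))=S(a,p)$, so $c'\perp p$.

Now $p$ and $h'(r)$ lie on $S(f,p)$ and are perpendicular to $c'$, while $f$ is not. Therefore $h'(r)=p$, and Lemma 12 gives $f\in S(p,r)$.

As $h$ fixes $f$ and sends $p$ to $r$, it stabilizes $S(p,r)$. Thus $h(r)\in S(p,r)\cap S(a,p)=\{p\}$. Lemma 12 now gives $a\in S(p,r)$, a contradiction. ∎

**Proposition 14.** *A thick admissible space satisfies case 1 of Theorem 1. The lines of the polar space are the singular lines.*

*Proof.* Let $a\in\ell$, and let $E$ be the set of $b\in\Gamma_a$ for which $S(a,b)$ meets $\ell^\perp$. It contains the non-empty set $\ell^\perp$.

Suppose $b\in\Gamma_a\setminus\ell^\perp$ is collinear with a point of $E$. Then it is collinear with a point of $\ell^\perp$. Take $c,f$ as in Lemma 7. Lemma 13 gives $c\in S(a,b)\cap S(f,b)$, so $f\in S(a,b)$ and $b\in E$. By connectedness, $E=\Gamma_a$.

Hence every $x^\perp$ meets every singular line: if $x\sim a$ for a point $a$ of that line, take $\ell=ax$. By Lemma 11(1), the intersection is a point or the whole line. This is the one-or-all axiom. The polar space is non-degenerate because $\Pi$ is connected. Finally, $xy\subseteq\{x,y\}^{\perp\perp}$ by (2.1). ∎

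## 6. The thin case

In this section $\Pi$ is thin. By Lemma 11(4), every Hua map satisfies $h^2=1$.

**Lemma 15.** *All lines have four points, and all planes are dual affine planes of order $3$.*

*Proof.* Let a plane be generated by lines $\ell_1,m$ meeting in a point of a transversal $T_1$. Choose two more transversals $T_2,T_3$ and a point $u\in\ell_1$ outside all three. For $i=2,3$, let $\ell_i$ join $u$ to $m\cap T_i$. Put $p_{ij}=\ell_i\cap T_j$.

The points $p_{11},p_{22},p_{33}$ lie on $m$. The Hua map
$$[p_{11}:p_{12}\to p_{13}]\circ[u:p_{13}\to p_{12}]$$
sends $p_{23}$ to $p_{33}$, hence $p_{33}$ to $p_{23}$. So $p_{11},p_{23},p_{32}$ lie on a line. Repeating this with permuted indices shows that, for every $\sigma\in\mathrm{Sym}(3)$, the three points $p_{i\sigma(i)}$ lie on a line $m_\sigma$.

The points $p_{12},p_{22},p_{33}$ do not depend on $u$. Hence neither does $p_{21}=p_{12}p_{33}\cap T_1$. But $u=p_{21}p_{22}\cap\ell_1$. So there is only one choice of $u$, and $|\ell_1|=4$.

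The nine lines $\ell_i,m_\sigma$ join all collinear pairs among the $p_{ij}$. Repeat the construction with $(m_\sigma,\ell_1)$ in place of $(\ell_1,m)$. It yields the same nine points, because they are all obtained by joining points and intersecting with $T_1,T_2,T_3$. Hence the three lines $m_\sigma$ of each parity are concurrent in the fourth transversal. The resulting twelve points form a subspace, which is a dual affine plane of order $3$. Finally, every line lies in a plane by Lemma 10. ∎

There is therefore a unique elementary Hua map $h_\ell$ at $a$ along $\ell$. It sends $b\notin\ell^\perp\cup\{a\}$ to the third point of the transversal through $a,b$ in $\langle\ell,b\rangle$.

**Lemma 16.** *Every residue is admissible.*

*Proof.* Thinness gives (b) in the residue, so only co-connectedness remains.

Perspective lines $yx,yx'$ have isomorphic perps. To see this, choose $x\sim x'$ and use the transport $x\to x'$ whose centre is perpendicular to $y$.

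Let $\ell=ax$ be any line and $b\in\Gamma_a\setminus\ell^\perp$. The connected space $\Gamma_a\cap\Gamma_b$ meets $\ell^\perp$ and contains $h_\ell(b)\notin\ell^\perp$. So it contains collinear points $z\in\ell^\perp$ and $p\notin\ell^\perp$. The lines $\ell,xp,pz$ are successively perspective, and $a,b\in(pz)^\perp$. Hence the perp of every line contains two distinct perpendicular points.

Now let $n\subseteq\Gamma_a$ be a line, and take such points $a',a''\in n^\perp$. If $a\perp a'$, one of them lies in $\Gamma_a$. Otherwise a transport $a'\to a$ sends $a''$ into $n^\perp\cap\Gamma_a$. So any two collinear points of $\Gamma_a$ have a common perpendicular point there. ∎

We use three published results.

* In a non-degenerate polar space with at least three points per line, singular planes are projective planes [3, 10].
* An involution of a projective plane is a perspectivity or fixes a Baer subplane pointwise [2]. In either case it fixes three points of a line.
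* **Schroth's theorem** [12; 14, §6.2]: a thick generalized quadrangle all of whose points are projective is a symplectic quadrangle $W(\mathbb K)$. The hypothesis holds if every hyperbolic line meets $p^\perp$ for every point $p$.

We also use the classical fact that $N_4$ is the geometry of hyperbolic lines of $W(\mathbb F_3)$.

**Lemma 17.** *If $\Gamma_a$ is thick, then $\Gamma_a\cong N_4$.*

*Proof.* By Lemma 4, all residues have isomorphic graphs, so all are polar by Proposition 14. Let $u\sim w$ be any collinear points of $\Gamma_a$. Lemma 10(3) gives a line $\ell=ax$ with $u,w\in F:=\ell^\perp$. The involution $h=h_\ell$ has fixed set $F$ in $\Gamma_a$.

No singular line of $\Gamma_a$ contains three points $f_1,f_2,f_3$ of $F$. Otherwise $\{a,f_1,f_2\}^{\perp\perp}\setminus\{f_1\}$ would be a singular line of $\Gamma_{f_1}$ containing $a,f_2,f_3$, which forces $x\perp a$. Thus $h$ stabilizes no singular plane.

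If $f\in F$ and $p\perp f$ in $\Gamma_a$, then $f,p,h(p)$ span an invariant singular subspace. So every singular line through $f$ is invariant. Hence no singular plane contains $f$, and $\Gamma_a$ is a generalized quadrangle. It is thick, since the perp of each point contains a line of $\Pi$.

Taking perps in $\Gamma_a$, put $K'=\{u,w\}^\perp$ and $K=K'^\perp$. Each point of $K'$ lies on two invariant singular lines, so $K'\subseteq F$. Fix $u'\in K'$. On a singular line through $u'$, the projections of the other points of $K'$ are fixed. They therefore coincide, and give a point of $K$.

Any other fixed point $f\neq u$ projects onto the singular line through $u,u'$ at $u$ or $u'$. In the first case $f$ is the projection of $w$ on the singular line through $u,f$, so $f\in K'$. In the second case $f\in K$. So every singular line containing a fixed point meets $K$.

Every point lies on an invariant singular line, and such a line contains a fixed point, namely the projection of $u$. Thus every point is perpendicular to a point of the hyperbolic line $K$. By Schroth's theorem, the quadrangle is $W(\mathbb K)$.

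Choose a symplectic basis with $(e_1,e_2)=(e_3,e_4)=1$. Let the other points of the $\Pi$-lines $e_1e_2$ and $e_3e_4$ be $e_1+te_2$ for $t\in I$, and $e_3+te_4$ for $t\in J$. Here $|I|=|J|=2$. For $\beta\ne0$ put $b=e_1+\beta e_3$. The perspectivities $e_1e_2\to be_2\to be_4\to e_3e_4$ act by
$$e_1+te_2\mapsto b+te_2\mapsto b+t\beta^{-1}e_4\mapsto e_3+t\beta^{-2}e_4 .$$
Hence $I=\beta^2J$ for all $\beta\ne0$, and $|\mathbb K|\le5$. A hyperbolic line is a linear subspace of $\Pi$, so it has $4$ or at least $13$ points. Therefore $\mathbb K=\mathbb F_3$. ∎

## 7. Recognizing $N_{n+1}$ from its residues

Let $\omega$ generate $\mathbb F_4^*$. A line of $N_n$ has the form $\{v+\lambda r:\lambda\in\mathbb F_4\}$, where $r\neq0$ is isotropic and orthogonal to $v$. The planes come from the non-degenerate $3$-spaces, and their transversals are orthogonal bases. We need three further facts.

**(N1)** Lines through $v$ with isotropic vectors $r,s$ are perspective exactly when $(r,s)\neq0$. The perspectivity is then $\lambda\mapsto(r,s)\lambda$. Since $\mathrm{AGL}_1(4)=\mathrm{Alt}(4)$, each line has a standard *orientation* (an ordering up to even permutations), and perspectivities preserve it.

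**(N2)** For $n\ge4$ and $x\sim y$, we have $xy=\{x,y\}^{\perp\perp}$. So a space satisfying (a) and (c) with the graph of $N_n$ is $N_n$.

**(N3)** For $n\ge3$, every automorphism of $N_n$ is induced by a semilinear isometry. Indeed, a point off a line splits it exactly when it is not orthogonal to the isotropic point of the line. With (N1), this recovers the isotropic points and all orthogonality relations. The fundamental theorem of projective geometry then applies.

For $n=4$, the next result is related to Pasechnik's computer-assisted classification of triangular extensions of quadrangles of order $(3,3)$ [11]. We do not use that classification.

**Proposition 18.** *Suppose $\Pi$ satisfies (a) and (c), its planes are dual affine of order $3$, and $\ell^\perp\ne\emptyset$ for every line $\ell$. If all residues are isomorphic to $N_n$, where $n\ge4$, then $\Pi\cong N_{n+1}$.*

*Proof.* Identify $\Gamma_a$ with $N(V)$. We compare $\Pi$ with $\widehat\Pi=N(V\oplus\langle a\rangle)$, where the sum is orthogonal. Let $\Delta$ be the graph on the isotropic points of $V$, with non-orthogonal points adjacent.

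*Step 1. $\Delta$ is connected, and its closed walks are contractible through triangles.*

It suffices to show that any four vertices $r_1,\dots,r_4$ have a common neighbour. Suppose a totally isotropic line lies in none of $r_1^\perp,\dots,r_j^\perp$, where $j\le3$. It has five points, so it contains a point $s\ne r_{j+1}$ outside these hyperplanes. The totally isotropic lines through $s$ span $s^\perp$, so one of them is not in $r_{j+1}^\perp$. We thus reach a line lying in none of the four hyperplanes, and one of its five points avoids them all.

*Step 2. For each line $\ell\ni a$, the map $h_\ell$ is a unitary transvection $t_r:v\mapsto v+(v,r)r$.*

As $\ell$ lies in a residue, it lies in a plane, so $\ell^\perp\ne\Gamma_a$. Lemma 7 gives a plane in $N(V)$ with transversal $\{f,b,c\}$, such that $h_\ell$ fixes a line through $f$ pointwise and sends $b$ to $c$. After scaling, this line is $\{f+\lambda r\}$ with $r=b+c$. By (N2) and (N3), $h_\ell$ is induced by a linear isometry $h$ that agrees with $t_r$ on $\langle f,b,c\rangle$.

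Let $e$ be non-isotropic and orthogonal to $f,b,c$. The point $b+\omega c+e$ differs from its image $\omega b+c+h(e)$, so is orthogonal to it. This gives $(e,h(e))=1$. But the points $e,h(e)$ are equal or orthogonal, so $h(e)=e$. Thus $h=t_r$, and $\ell^\perp$ consists of the non-isotropic points orthogonal to $r$.

The map $\ell\mapsto\langle r\rangle$ is injective, by (N2) in the residue of a point of $\ell^\perp$. The three lines through $a$ in a plane with transversal $\{a,b,c\}$ therefore correspond to the three isotropic points of $\langle b,c\rangle$. As $\Delta$ is connected, the lines through $a$ correspond bijectively to its vertices, with perspective lines corresponding to adjacent vertices. Write $\widehat\ell$ for the corresponding line of $\widehat\Pi$.

*Step 3. Orienting the lines through $a$.*

For $z\in N(V)$, (N3) gives an isomorphism $\psi_z$ between the residues of $z$ in $\Pi$ and $\widehat\Pi$ that is the identity on $a^\perp\cap\Gamma_z$. If $z\in\ell^\perp$, it sends $\ell$ to $\widehat\ell$, and so orients $\ell$. We claim that any $z,z'\in\ell^\perp$ give the same orientation.

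By passing through a third point, we may assume $r\notin\langle z,z'\rangle$. Choose a non-isotropic $b$ orthogonal to $z,z'$ with $(b,r)=1$, and put $c=b+r$. Choose non-isotropic $w$ orthogonal to $b,c,z$, and non-isotropic $w'$ orthogonal to $b,c,z'$, scaled so that $(w,w')\ne1$. Put
$$m=\{b+\lambda(c+w)\},\qquad m'=\{b+\lambda(c+w')\}.$$
These lines are perspective, and both meet $\ell^\perp$. So for $x\in\ell\setminus\{a\}$, the lines $xb,m,m'$ are pairwise perspective.

By (N1), the two orientations of $\ell$ are pulled back along $\ell\to xb\to m$ and $\ell\to xb\to m'$. The perspectivity $m\to m'$ preserves orientation. By Lemma 4(3), the composite around $xb,m,m'$ is an even permutation. This proves the claim.

*Step 4. Gluing.*

Over each vertex of $\Delta$, consider the three orientation-preserving bijections $\ell\to\widehat\ell$ that fix $a$. Two perspective lines through $a$ lie in a common residue $\Gamma_z$. So the perspectivities make these sets into a threefold cover of $\Delta$, whose monodromy acts by cyclic permutations.

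This cover is trivial over each triangle $r,r',r''$. If their span is non-degenerate, it is orthogonal to some $z\in N(V)$, and $\psi_z$ gives a section. Otherwise we may scale so that $(r,r')=1$ and $r''=r+r'+s$, with $s$ in the radical of the span. In $\widehat\Pi$, the points $a+r,a+r',a+r''$ form a clique.

In $\Pi$, let $\ell,\ell',\ell''$ be the corresponding lines. A transport along $\ell$ sends the clique $(a,\,r'+\omega r,\,r''+\omega r)$ to a clique $(x,x',x'')$ with $x'\in\ell'$. The line $ax''$ corresponds to $r''$ or to $r''+r=r'+s$. It is perspective to $\ell'$, which excludes $r'+s$. So $x''\in\ell''$. By Lemma 4(3), the composite of the three perspectivities is trivial in both spaces.

By Step 1 the cover has a global section. Together with the identity on $a^\perp$, this section is a graph isomorphism from $\Pi$ to $\widehat\Pi$. Apply (N2). ∎

## 8. End of the proof of Theorem 1

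Let $\Pi$ be admissible and thin. For a finite clique $C$, put $R_C=C^\perp\setminus C$. This is an iterated residue. By Lemma 16, successive residues remain admissible until a thick one is reached. If that happens, Lemma 17 and repeated use of Proposition 18 give $\Pi\cong N_n$ with $n\ge5$. Here we use (N2) and the fact that all residues of a connected space have isomorphic graphs.

It remains to treat the case where every $R_C$ is admissible and thin. Call such a space *deep*. Its residues are also deep.

**Lemma 19.** *Let $\Pi$ be deep, and let $\{a,b,c\}$ be a transversal of a plane $\pi$. Then $R_{\{a,b,c\}}\perp\pi$.*

*Proof.* For lines $\ell_i$ through $a$, write $h_i=h_{\ell_i}$. We first show that for lines $\ell_1,\ell_2$ of $\pi$ through $a$,
$$h_1=h_2\quad\text{on }\{a,b,c\}^\perp.\tag{$**$}$$
Only points $q\notin\pi\cup\pi^\perp$ need checking. Put $q_1=h_1(q)$, so $q_1\perp b$. Take distinct $x,y\in\ell_1\setminus\{a\}$, and put $z=qx\cap q_1y$. The lines $bx,by,bz$ lie in pairs in the three planes $\pi$, $\langle b,x,q\rangle$ and $\langle b,y,q_1\rangle$.

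Each of these planes is isomorphic to $N_3$, so has two unitary reflections with centre $b$. They fix the transversal of $b$ pointwise and induce $3$-cycles on the lines through $b$. By Lemma 4(3), we can choose reflections that agree on $bx,by,bz$ and send $\ell_1$ to $\ell_2$. The images satisfy $z'=qx'\cap q_1y'$ with $x',y'\in\ell_2$. Hence $q_1=h_2(q)$, proving $(**)$.

Suppose now that $p\in R_{\{a,b,c\}}$ is not perpendicular to $\pi$. Put $p'=h_1(p)$. Then $\{a,b,c,p,p'\}$ is a clique. Transport it along $\ell_1$, sending $a,b,p$ to $y_1,y_2,y_3$, and put $\ell_i=ay_i$.

Let $\{a,e,e'\}$ be the transversal through $a$ in $\langle\ell_2,\ell_3\rangle$. The points $e,e'$ are the images of $y_3$ under the two transports $y_2\to a$, so they lie in $R_{\{a,b,c\}}$. Symmetrically they lie in $R_{\{a,p,p'\}}$. Thus $C=\{a,b,c,p,p',e,e'\}$ is a clique of size seven, and $h_1$ interchanges $e,e'$ by $(**)$.

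There is a point $v\in\ell_1^\perp\cap R_C$. To find it, start with any $v\in\ell_1^\perp$ and treat the pairs $\{b,c\},\{p,p'\},\{e,e'\}$ in turn. Whenever $v$ is collinear with the pair, replace it by the point $f$ of Lemma 7. That point lies in the plane generated by $v$ and the pair, so it remains perpendicular to the earlier pairs. Note that $v\perp\pi$.

Choose $q\in R_{C\setminus\{c\}}$ collinear with $c$ and $v$. By $(**)$,
$$r:=h_1(q)=h_3(q)=h_2(q).$$
Also $r\perp c$, since $q\perp b$. Let $\{q,r,f\}$ be the transversal through $q$ in $\langle q,v,r\rangle$. Lemma 7 for $h_1$ and $h_2$ gives $f\perp\ell_1,\ell_2$, so $f\perp c$. Hence $c$ is perpendicular to $\langle f,v,r\rangle$, which contains $q$. This is a contradiction. ∎

Put $W_C=R_C^\perp$. This subspace contains $C$ and is disjoint from $R_C$. By Lemma 19, it contains every plane that has a transversal in it.

**Lemma 20.** *If $\Pi$ is deep and $C$ is a clique of size $n\geq4$, then $W=W_C$ is isomorphic to $N_n$.*

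*Proof.* Call a clique $B$ a *basis* if $|B|=n$ and $R_B=R_C$.

*Step 1. Bases.*

A point $w\in W\setminus B$ is collinear with some $a\in B$, since $w\notin R_B$. A transport $a\to w$ fixes $R_B$ and $B\cap w^\perp$ pointwise, and sends $B$ to a basis containing $w$. Hence every clique of $W$ extends to a basis.

In fact $w$ is collinear with at least two points of $B$. Otherwise the line $aw$ contradicts Lemma 10(2) in $R_{B\setminus\{a\}}$. So each line of $W$ lies in a plane of $W$. Extending a transversal of that plane to a basis and using Lemma 19, we see that the line has a perpendicular point in $W$.

*Step 2. If $n=4$ and each point of $C$ is collinear with a point of $W$, then $W\cong N_4$.*

Let $w\in W\setminus B$ be collinear with $a,b\in B$. Let $c$ be the third point of their transversal in $\langle a,w,b\rangle$. Then $c\in B$. Otherwise $c$ would be collinear with the other two points of $B$, and the resulting transversal would extend $B$ to a clique of size five. By Lemma 19, $w$ is therefore perpendicular to exactly one point of $B$. So the bases are the lines of a generalized quadrangle on $W$. It is non-degenerate by hypothesis, and thick as in Lemma 17.

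Let $k$ be a line of $\Pi$ in $W$, and put $k'=k^\perp\cap W$. If a basis misses $k'$, the four points of $k$ have distinct projections on it. So each of its four points is perpendicular to a point of $k$.

Suppose instead that a basis $B$ contains $w'\in k'$. Choose $u\in k$, $u'\in k'\setminus\{w'\}$, and a third point $b$ of the basis through $u,u'$. The projection $p$ of $b$ on $B$ differs from $w'$. The basis through $b,p$ contains $u$ or misses $k'$, so $p\perp u_1$ for some $u_1\in k$. As also $u_1\perp w'$, we get $u_1\in B$.

Thus $k$ meets the perp of every point, and Schroth's theorem gives $W\cong N_4$.

*Step 3. Deep spaces satisfy (e).*

For a line $\ell$, take $a,b,c,f$ as in Lemma 7. Then $W_{\{a,b,c,f\}}$ contains planes with transversals $\{a,b,c\}$ and $\{f,b,c\}$, so it is $N_4$ by Step 2. It contains $\ell$, hence $\ell^{\perp\perp}$. Apply (N2).

*Step 4. Every clique of size three is a transversal.*

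Fix distinct points $a\perp b$ and put $\Lambda=R_{\{a,b\}}$. For $x\sim a,b$, let $c(x)\in\Lambda$ be the third point of their transversal in $\langle a,x,b\rangle$. By Lemma 19, $x$ and $c(x)$ are perpendicular to the same points of $\Lambda\setminus\{c(x)\}$.

Let $m$ be a line of $\Lambda$ through $c(x)$, and let $q\in m\setminus\{c(x)\}$. Write $xq=\{q,x,x',x''\}$. Every point of $m^\perp\cap\Lambda$ is perpendicular to $x'$, hence to $c(x')$. So $c(x')\in m$, by Step 3 in $\Lambda$.

A point of $\Lambda\setminus m$ perpendicular to exactly one of $c(x),q$ is collinear with $x'$, hence with $c(x')$. Points of both kinds exist by Lemma 10(2), so $c(x')\ne c(x),q$. Permuting $x,x',x''$ gives
$$m\setminus\{q\}=\{c(x),c(x'),c(x'')\}.$$
Varying $q$ and using the connectedness of $\Lambda$ proves the claim.

*Step 5. Induction.*

Steps 2 and 4 settle $n=4$. Let $n>4$. Each $w\in W$ lies in a basis $B$, and $W\cap\Gamma_w$ is the space $W_{B\setminus\{w\}}$ formed in the deep space $\Gamma_w$. By induction it is $N_{n-1}$. Step 1 and Proposition 18 finish the proof. ∎

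We can now identify a deep space $\Pi$. For every finite clique $C$ and point $x$, there is a finite clique $C'\supseteq C$ with $x\in W_{C'}$. To see this, let $d$ be the number of points of $C$ collinear with $x$.

* If $d=0$, adjoin $x$ to $C$.
* If $d\ge2$, take $a,b\in C$ collinear with $x$. It suffices to treat $c(x)$, which is collinear with at most $d-2$ points of $C$.
* If $d=1$, say $x\sim a\in C$, then Lemma 10(2) in $R_{C\setminus\{a\}}$ gives a point of $R_C$ collinear with $x$. Adjoining it reduces to $d=2$, and hence to $d=0$.

So $\Pi$ is the directed union of the spaces $W_C\cong N_{|C|}$. If $W\subseteq W'$ are two of them, a basis of $W$ extends to a basis of $W'$. Comparing cardinalities shows that $W$ consists of the non-isotropic points in the span of its basis.

Fix one member $W_0=N(V_0)$. By (N3), the members containing $W_0$ can be coordinatized by Hermitian spaces containing $V_0$. Each inclusion is then induced by a unique linear isometry that is the identity on $V_0$. The direct limit $V$ is non-degenerate, and $\Pi\cong N(V)$. This proves Theorem 1. ∎

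## 9. Irreducibility and sharpness

*Proof of Proposition 2.* Let $M\neq P$ be a module with more than one point.

Assume the first set of hypotheses. By (b), $M$ contains collinear points $t,p$. By connectedness and co-connectedness, there are collinear points $y,b\notin M$ such that $y$ is collinear with all of $M$ and $b\perp M$. Let $c$ be a third point of the transversal through $t,b$ in $\langle t,y,b\rangle$. If $c\notin M$, then $p\perp b,c$ and $p\sim t$, contrary to (d). If $c\in M$, then (b) gives $w\perp t$ with $w\sim c$. This point lies in $M$, so $w\perp b$, again contrary to (d).

Assume the second set of hypotheses. By connectedness, some $y\notin M$ is collinear with all of $M$. For any such $y$ and any $t\in M$, each point of $(yt)^\perp$ lies outside $M$ and is therefore perpendicular to $M$. By (e), $M\subseteq yt$. So $M$ and all such $y$ lie on one line, and every other point is perpendicular to that line. This contradicts connectedness, since there is more than one line. ∎

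Corollary 3 follows at once from Proposition 2 and Theorem 1.

**The exceptional family occurs.** For $n\geq5$, the space $N_n$ satisfies (a), (c) and (e), so it is irreducible by Proposition 2. The same is true in infinite dimension. In these spaces $S(a,b)=\{a,b\}$, so (d) fails and the graph is not polar.

**Irreducibility is needed.** Take a symplectic space of dimension $5$ with one-dimensional radical $R$, over a field with at least four elements. As points, take the projective points other than $R$. As lines, take the hyperbolic lines, together with the projective lines through $R$ with $R$ deleted.

This space is connected and co-connected, and satisfies (a) and (b). A triple as in (c) spans a $3$-space not containing $R$, and generates a dual affine plane, so (c) holds. However, $\{a,b\}^{\perp\perp}=\{a,b\}$ for all distinct perpendicular $a,b$, and some point is collinear with both. So $(P,\perp)$ is not a non-degenerate polar graph.

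**Condition (a) is needed.** The sporadic Fischer spaces, which have three points per line, are counterexamples without it, as noted in [4].
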